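\documentclass{article}

\title{Continuity of Multiplication in the Topological\\ Fundamental Group of a Suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,fullpage}
\newcommand{\sus}{\Sigma(X_{+})}
\newcommand{\susd}{\Sigma^{d}(X_{+})}
\newcommand{\ra}{\rightarrow}
\newcommand{\piztop}{\pi_{0}^{top}(X)}
\newcommand{\pitop}{\pi_{1}^{top}(\sus)}
\newcommand{\pidtop}{\pi_{d}^{top}(\susd)}
\newcommand{\fry}{F_{R}(Y)}
\newcommand{\fqy}{F_{R}^{q}(Y)}
\newcommand{\fty}{F_{M}(Y)}
\newcommand{\fotop}{F_{R}^{P_X}(\piztop)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
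\maketitle
\begin{abstract}
Brazas showed that the topological fundamental group of the suspension $\sus$ is the free topological group on the path component space of $X$ whenever it is a topological group at all. He reduced the question of when this happens to open problems about quotient maps and free topological groups. We answer the question for every space $X$, by a normality condition and a covering condition on the finite powers of $X$. The same two conditions characterize the non-discrete Tychonoff spaces whose free topological group is the quotient of the space of words. Apart from $P$-spaces, they also characterize those whose free topological group has the inductive limit topology. In addition, we extend Brazas's computation to $\pidtop$ for all $d\geq 1$.
\end{abstract}

A homotopy group can record local features of a space if it is allowed to keep some of the topology of the loop space. The most direct way to arrange this is to give $\pi_d$ the quotient topology from the $d$-fold loop space with the compact-open topology. The result, written $\pi_{d}^{top}$, is a quasitopological group: inversion and translations are continuous. Multiplication need not be jointly continuous \cite{Br,F1,F2}, and it is usually hard to tell from the space whether it is.

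The reduced suspension $\sus$ of a space $X$ with a disjoint basepoint is a natural test case, since every topological fundamental group is a quotient of some $\pitop$. Brazas \cite{Br} identified $\pitop$ with the free group on the path component space $\piztop$, topologized as a quotient of the space of words in $X\sqcup X^{-1}$. If this is a group topology, it is that of the free topological group $F_M(\piztop)$. For Hausdorff $X$, he showed that $\pitop$ is a Hausdorff topological group precisely when, with $Y=\piztop$,
\begin{enumerate}
\item $Y$ is Hausdorff;
\item each finite power of the projection $P_X:X\ra Y$ is a quotient map;
\item for each $n$, the multiplication map $\mathbf{i}_n:\coprod_{i\leq n}(Y\sqcup Y^{-1})^i\ra F_n(Y)$ is a quotient map onto the subspace $F_n(Y)\subseteq\fty$ of elements of length at most $n$;
\item $\fty$ is the inductive limit of the subspaces $F_n(Y)$.
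\end{enumerate}
The last two conditions refer to the topology of $\fty$, and their meaning for $Y$ is left open in Questions 1 and 3 of \cite{Br}.

This problem goes back to Mal'tsev's work on free topological algebras \cite{Mal}; see \cite{Si1}, \cite[Chapter 7]{AT} and the introduction to \cite{BE}. Conditions 3 and 4 hold for $k_\omega$-spaces \cite{MMO} and fail for $\mathbb{Q}$ \cite{FOT}. Pestov \cite{Pe} determined when $\mathbf{i}_2$ is quotient. Condition 4 holds for Tychonoff $P$-spaces (spaces whose $G_\delta$-sets are open). It has been characterized for pseudocompact spaces by Tkachenko \cite{Tk}, for metrizable spaces by Pestov and Yamada \cite{PY}, and for countable spaces with one non-isolated point by Sipacheva (see \cite{Si1,Si2}). On the homotopical side, $\pitop$ is known to be a topological group when $X$ is a $k_\omega$-space \cite{Br,BB}. We know of no earlier characterization that applies to all spaces.

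Our main result, Theorem \ref{main}, gives one. Let $X$ be any space, and let $\sim$ be the smallest equivalence relation which is closed in $X\times X$ and relates any two points joined by a path. Call a subset of $X^n$ \textit{saturated} if it is a union of products of equivalence classes. If $X/\!\sim$ is discrete, then $\pitop$ is a topological group. Otherwise, let $\kappa$ be the least cardinality of a family of open saturated subsets of $X$ whose intersection is not open; thus $\kappa=\omega$ unless $X/\!\sim$ is a $P$-space. We prove that $\pitop$ is a topological group if and only if, for every $n\geq 1$:
\begin{enumerate}
\item[(N)] Disjoint closed saturated subsets of $X^n$ have disjoint open saturated neighborhoods.
\item[(C)] For each increasing cover $(O_\alpha)_{\alpha<\kappa}$ of $X^n$ by open saturated sets, there is an increasing cover $(V_\alpha)_{\alpha<\kappa}$ of $X$ by open saturated sets with $V_\alpha^n\subseteq O_\alpha$ for all $\alpha$.
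\end{enumerate}
We also settle conditions 3 and 4 separately. For a non-discrete Tychonoff space $Y$, read (N) and (C) with $Y$ in place of $X$ and all sets saturated. Then condition 3 is equivalent to (N) and (C), and so implies condition 4 (Theorem \ref{quotientthm}). Condition 4 holds if and only if $Y$ is a $P$-space or satisfies (N) and (C) (Theorem \ref{limitthm}). As a consequence we characterize the free topological groups which are $k$-spaces.

Section 1 contains the general topology that we need. In section 2, we compute $\pidtop$ for all $d\geq 1$. This gives a short proof of the topological part of Brazas's computation and confirms the conjecture at the end of \cite{Br}. The classification is proved in section 3.

\section{Quotient Topologies on Free Groups}

No separation axioms are assumed unless they are stated.

\subsection{Spaces of words}

For a space $Y$, let $M(Y)=\coprod_{n\geq 0}(Y\sqcup Y^{-1})^n$ be the space of words. It is a sum of copies of the spaces $Y^n$, one for each finite pattern of signs. Let $R:M(Y)\ra F(Y)$ be reduction onto the free group, whose identity is $e$, and let $F_n(Y)$ be the set of elements of reduced length at most $n$. The free topological group $\fty$ is $F(Y)$ with the finest group topology for which $Y\ra F(Y)$ is continuous. When $Y$ is Tychonoff we use the following standard facts \cite[Sections 7.1 and 7.4]: $\fty$ is Hausdorff, each $F_n(Y)$ is closed, each $Y^n$ embeds as a closed subspace, and each compact subset lies in some $F_n(Y)$.

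Let $q:X\ra Y$ be a quotient map. We write $Y^{[n]}$ for the set $Y^n$ with the quotient topology of $q^n:X^n\ra Y^n$, and $M^q(Y)$ for the space of words formed from the $Y^{[n]}$ in place of the $Y^n$. Let $\fqy$ be $F(Y)$ with the quotient topology from $M^q(Y)$, or equivalently from $M(X)$. For $q=id_Y$ we write $\fry$.

Inversion and translations lift to continuous maps of $M(X)$, so $\fqy$ is a quasitopological group. The maps $Y\ra\fqy\ra\fty$ are continuous. Hence $\fqy$ is a topological group if and only if $\fqy=\fty$.

A map $Y^{[m]}\ra Y^{[n]}$ is continuous if each of its coordinates is either constant or a coordinate of the argument, because it lifts to a map $X^m\ra X^n$ of the same kind. We use this without comment. We say that $q$ has \textbf{closed kernel} if $\{(x,x')\mid q(x)=q(x')\}$ is closed in $X\times X$. In that case each equation $y_i=y_j$ defines a closed subset of $Y^{[n]}$, and $Y^{[n]}$ is $T_1$. The identity of $Y$ has closed kernel exactly when $Y$ is Hausdorff.

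\begin{lemma}\label{closed}
Suppose $q$ has closed kernel. If $A\subseteq M^q(Y)$ is closed and contains the reduced form of each of its words, then $R(A)$ is closed in $\fqy$. In particular, $\fqy$ is $T_1$.
\end{lemma}
\begin{proof}
A word lies in $R^{-1}(R(A))$ if and only if some sequence of cancellations, possibly empty, turns it into a word of $A$. For a fixed sign pattern there are finitely many possible sequences of positions at which to cancel. The words admitting a given sequence are defined by equations between letters, so they form a closed set, and the resulting word depends continuously on the original. Thus $R^{-1}(R(A))$ is closed in each summand of $M^q(Y)$.
\end{proof}

\subsection{Removing separation hypotheses}

Let $\sim$ be the intersection of all closed equivalence relations on $X$ which relate any two points joined by a path. The quotient map $X\ra X/\!\sim$ has closed kernel. If $\piztop$ is Hausdorff, this map is $P_X$.

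\begin{lemma}\label{reduction}
Let $q:X\ra Y=X/\!\sim$ be the quotient map. Then $\fotop$ is a topological group if and only if $\fqy$ is. It is $T_1$ if and only if the classes of $\sim$ are the path components.
\end{lemma}
\begin{proof}
Put $G=\fotop$ and let $N$ be the closure of $\{e\}$ in $G$. Since translations and inversion are homeomorphisms, $\overline{\{g\}}=gN=Ng$ for all $g$, $N^{-1}=N$, and $gN\subseteq N$ for $g\in N$. So $N$ is a normal subgroup and every closed set is a union of cosets of $N$.

The pairs $(x,x')$ with $P_X(x)P_X(x')^{-1}\in N$ form a closed equivalence relation containing the path relation, and therefore containing $\sim$. Hence the kernel of the natural epimorphism $G\ra\fqy$ lies in $N$. This epimorphism is a quotient map, since both groups are quotients of $M(X)$. It follows that the open sets of $G$ are exactly the preimages of the open sets of the $T_1$ space $\fqy$. Both assertions follow.
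\end{proof}

\subsection{Towers and equicontinuity}\label{towers}

In this subsection $q:X\ra Y$ is a quotient map with closed kernel and $Y$ is not discrete. As $Y$ is $T_1$, some intersection of open sets fails to be open. Let $\kappa$ be the least cardinality of such a family. It is an infinite regular cardinal, and $\kappa>\omega$ exactly when $Y$ is a $P$-space. A \textbf{$P_\kappa$-space} is a space in which intersections of fewer than $\kappa$ open sets are open. The spaces $Y$, $Y^n$ and $M(Y)$ are $P_\kappa$-spaces.

\begin{definition}\label{conditions}
A \textbf{tower} in a space is an open cover $(O_\alpha)_{\alpha<\kappa}$ such that $O_\alpha\subseteq O_\beta$ for $\alpha\leq\beta$. Empty and repeated members are allowed. We consider two conditions on $q$.
\begin{enumerate}
\item[(N)] For each $n\geq 1$, the space $Y^{[n]}$ is normal.
\item[(C)] For each $n\geq 1$ and each tower $(O_\alpha)$ in $Y^{[n]}$, there is a tower $(V_\alpha)$ in $Y$ with $V_\alpha^n\subseteq O_\alpha$ for all $\alpha$.
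\end{enumerate}
A non-discrete Hausdorff space $Y$ satisfies (N) or (C) if $id_Y$ does.
\end{definition}

For $X\ra X/\!\sim$ these are the conditions stated in the introduction.

\begin{remark}\label{reindex}
In (C) it suffices that each $V_\alpha^n$ lie in some $O_\beta$, since one may pass to the tower $V'_\beta=\bigcup\{V_\alpha\mid V_\alpha^n\subseteq O_\beta\}$. When $\kappa=\omega$, condition (C) says that every locally bounded function $h:Y^{[n]}\ra\mathbb{N}$ satisfies $h(y_1,\dots,y_n)\leq\max_i k(y_i)$ for some locally bounded $k:Y\ra\mathbb{N}$.
\end{remark}

We draw three consequences from (C). The first uses the counting argument familiar from the square of the sequential fan with $\omega_1$ spines \cite{Gr}.

\begin{lemma}\label{extent}
If $q$ satisfies \emph{(C)}, then no $Y^{[n]}$ has a closed discrete subset of cardinality $\kappa^+$.
\end{lemma}
\begin{proof}
Suppose the distinct points $z_\xi$, $\xi<\kappa^+$, form such a set. Its square is closed and discrete in $Y^{[2n]}$. Choose an injection $\iota_\xi:\xi\ra\kappa$ for each $\xi<\kappa^+$. The sets
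$$O_\alpha=Y^{[2n]}\setminus\{(z_\eta,z_\xi)\mid \eta<\xi,\ \iota_\xi(\eta)\geq\alpha\}$$
form a tower. Take $(V_\alpha)$ as in (C). For some $\alpha$, the set $S=\{\xi\mid z_\xi\in V_\alpha^n\}$ has cardinality $\kappa^+$. Choose $\xi\in S$ with $|S\cap\xi|=\kappa$. Then $\iota_\xi$ injects $S\cap\xi$ into $\alpha<\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{diagonal}
Suppose $q$ satisfies \emph{(C)}. Given countably many towers in $Y$, there is a tower $(V_\alpha)$ in $Y$ which refines them all: each $V_\alpha$ lies in some member of each given tower.
\end{lemma}
\begin{proof}
Let the towers be $(V^l_\alpha)_{\alpha<\kappa}$, $l<\omega$. If $\kappa>\omega$, take $V_\alpha=\bigcap_l V^l_\alpha$. Suppose $\kappa=\omega$. If $Y$ is countably compact, take $V_m=Y$. Otherwise there are distinct points $b_l$, $l<\omega$, forming a closed discrete set. The sets
$$O_m=Y^2\setminus\bigcup_{l}\left((Y\setminus V^l_m)\times\{b_l\}\right)$$
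form a tower in $Y^2$, and hence in $Y^{[2]}$. Take $(V_m)$ as in (C). Given $m$ and $l$, choose $j\geq m$ with $b_l\in V_j$. Then $V_m\times\{b_l\}\subseteq O_j$, which means that $V_m\subseteq V^l_j$.
\end{proof}

The next lemma takes the place of compactness in section 3. Its first step is a transfinite form of an argument used in proving Glicksberg's theorem on pseudocompact products \cite{Gl}.

\begin{lemma}\label{equi}
Suppose $q$ satisfies \emph{(C)}, $i,j\geq 1$, and $Y^{[i]}$ is a $P_\kappa$-space. For each continuous $\phi:Y^{[i+j]}\ra\mathbb{R}$ there is a tower $(V_\alpha)$ in $Y$ such that, for every $\alpha$, the family $\{\phi(-,v)\mid v\in V_\alpha^j\}$ is equicontinuous on $Y^{[i]}$.
\end{lemma}
\begin{proof}
The function $\psi(u,u',v)=|\phi(u,v)-\phi(u',v)|$ is continuous on $Y^{[2i+j]}$. Fix $\epsilon>0$. We claim that there are points $s_\xi\in Y^j$, $\xi<\kappa$, such that for all $u,u',v$,
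\begin{equation}\label{witness}
\psi(u,u',v)\geq 2\epsilon\quad\Longrightarrow\quad\psi(u,u',s_\xi)>\epsilon\text{ for some }\xi<\kappa.
\end{equation}
If not, we can recursively choose $t_\xi=(u_\xi,u'_\xi,v_\xi)$ for all $\xi<\kappa^+$ so that
$$\psi(t_\xi)\geq 2\epsilon\quad\text{and}\quad\psi(u_\xi,u'_\xi,v_\eta)\leq\epsilon\text{ for all }\eta<\xi.$$
Each point of $X^{2i}\times X^j$ has a neighborhood $A\times B$ on which any two values of $\psi\circ q^{2i+j}$ differ by less than $\epsilon$. If the image of $A\times B$ contained $t_\eta$ and $t_\xi$ with $\eta<\xi$, it would also contain $(u_\xi,u'_\xi,v_\eta)$, which is impossible. So the fibers over the $t_\xi$ form a discrete family of closed subsets of $X^{2i+j}$. The $t_\xi$ are therefore distinct and form a closed discrete subset of $Y^{[2i+j]}$. This contradicts Lemma \ref{extent} and proves the claim.

By (\ref{witness}), the sets
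$$O_\alpha=\{(u,u',v)\mid \psi(u,u',v)<2\epsilon,\text{ or }\psi(u,u',s_\xi)>\epsilon\text{ for some }\xi<\alpha\}$$
form a tower in $Y^{[2i+j]}$. Let $(V^\epsilon_\alpha)$ be a tower given by (C). For $u\in Y^i$ and $\alpha<\kappa$, choose $\beta\geq\alpha$ with $u\in(V^\epsilon_\beta)^i$. Since $Y^{[i]}$ is a $P_\kappa$-space,
$$N=\{u'\in(V^\epsilon_\beta)^i\mid\psi(u,u',s_\xi)<\epsilon\text{ for all }\xi<\beta\}$$
is an open neighborhood of $u$. If $u'\in N$ and $v\in(V^\epsilon_\alpha)^j$, then $(u,u',v)\in O_\beta$, and so $\psi(u,u',v)<2\epsilon$. Now apply Lemma \ref{diagonal} to the towers obtained for $\epsilon=1,\frac12,\frac13,\dots$.
\end{proof}

\section{A Computation of $\pidtop$}

Let $d\geq 1$ and $S^d=\mathbb{R}^d\cup\{\infty\}$, based at $\infty$. We regard $\susd$ as $X_+\wedge S^d$, with points $x\wedge z$. The complement of the basepoint is $X\times\mathbb{R}^d$. For $x\in X$, let $u_x:S^d\ra\susd$ be the map $u_x(z)=x\wedge z$.

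The group $\pi_1(\sus)$ is free on the classes $[u_x]$, one for each path component of $X$ \cite[Section 2]{Br}. For $d\geq 2$, the group $\pi_d(\susd)$ is free abelian on the corresponding classes. Indeed, $\susd$ is then the suspension of a well-pointed path connected space, so it is simply connected. Since $\tilde{H}_k(\susd)\cong H_{k-d}(X)$, the Hurewicz theorem applies. In either case there is a surjection
$$J:M(X)\ra\pidtop,\qquad J(x_1^{\epsilon_1}\cdots x_m^{\epsilon_m})=[u_{x_1}]^{\epsilon_1}\cdots[u_{x_m}]^{\epsilon_m}.$$
It is continuous because $x\mapsto u_x$, concatenation and reversal of loops are continuous. The case $d=1$ of the next theorem is due to Brazas \cite{Br}.

\begin{theorem}\label{computation}
For every space $X$ and every $d\geq 1$, the map $J$ is a quotient map. Thus $\pitop\cong\fotop$, and for $d\geq 2$, $\pidtop$ is the abelianization of $\fotop$ with the quotient topology.
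\end{theorem}
\begin{proof}
We show that each $f\in\Omega^d(\susd)$ has an open neighborhood $\mathscr{U}$ admitting a continuous map $s:\mathscr{U}\ra M(X)$ with $J(s(g))=[g]$. This suffices: if $J^{-1}(W)$ is open and $[f]\in W$, then $s^{-1}(J^{-1}(W))$ is a neighborhood of $f$ consisting of loops whose classes lie in $W$.

Let $r:\susd\ra S^d$ and $\ell:X\times\mathbb{R}^d\ra X$ be the projections. Let $D\subseteq\mathbb{R}^d$ be the closed unit ball, and choose $\rho:S^d\ra S^d$, based homotopic to the identity, which sends $S^d\setminus D$ to $\infty$. The compact set $(rf)^{-1}(D)$ lies in the open set $(rf)^{-1}(\mathbb{R}^d)\subseteq\mathbb{R}^d$. Choose a finite union of closed cubes $P$ with
$$(rf)^{-1}(D)\subseteq\operatorname{int}P\subseteq P\subseteq(rf)^{-1}(\mathbb{R}^d),$$
and put $Q=S^d\setminus\operatorname{int}P$. The based maps $\gamma:S^d\ra S^d$ with $\gamma(P)\subseteq\mathbb{R}^d$ and $\gamma(Q)\cap D=\emptyset$ form an open neighborhood of $rf$ in the locally path connected space $\Omega^d(S^d)$. Let $\mathscr{O}$ be the path component of $rf$ in this neighborhood, and let $\mathscr{U}=\{g\mid rg\in\mathscr{O}\}$.

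For $\gamma\in\mathscr{O}$, define $c_\gamma:S^d\ra\Sigma^d(P_+)$ to be $z\mapsto z\wedge\rho\gamma(z)$ on $P$ and the basepoint on $Q$. The two definitions agree on $P\cap Q$. The same formula turns a path in $\mathscr{O}$ into a based homotopy, so $[c_\gamma]$ does not depend on $\gamma$. Write this class as $[u_{p_1}]^{\epsilon_1}\cdots[u_{p_m}]^{\epsilon_m}$ with $p_i\in P$. For $g\in\mathscr{U}$ we have
$$g\simeq(id\wedge\rho)\circ g=\Sigma^d\left((\ell g|_P)_+\right)\circ c_{rg}.$$
Hence $s(g)=(\ell g(p_1))^{\epsilon_1}\cdots(\ell g(p_m))^{\epsilon_m}$ is the required map.
\end{proof}

Let $A_R(Y)$ be the free abelian group on $Y$ with the quotient topology from $M(Y)$. It is conjectured in \cite{Br} that, for $d\geq 2$, $\pidtop$ is the group $A_R(\piztop)$ with a finer, and sometimes strictly finer, topology. Theorem \ref{computation} and the following example confirm this.

\begin{example}
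Let $X$ be the sum of $\mathbb{Q}$ and the planar set consisting of the horizontal axis $H$ and the points $b_{m,n}=(m,\frac1n)$, $m,n\geq 1$. The only nontrivial path component is $H$, so $P_X$ has closed kernel. Choose rationals $t_{m,n}$ with $t_{m,n}\ra\sqrt{2}/m$ as $n\ra\infty$. The set $C$ of pairs $(b_{m,n},t_{m,n})$ is closed and saturated in $X^2$. Let $T$ be the set of formal sums $b_{m,n}+t_{m,n}$. A word of $M(X)$ represents an element of $T$ exactly when two of its positive letters form a point of $C$ and the path components of the remaining letters cancel in pairs. This is a closed condition, so $T$ is closed in $\pidtop$ for $d\geq 2$. It is not closed in $A_R(\piztop)$, because $(H,0)$ lies in the closure of the image of $C$ in $\piztop^2$.
\end{example}

\section{Free Topological Groups and the Classification}

In the first two subsections, $q:X\ra Y$ is a quotient map with closed kernel, $Y$ is not discrete, and $\kappa$ is as in section \ref{towers}.

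\subsection{Sufficiency of the two conditions}

The last step of the following proof is modeled on the classical argument for $k_\omega$-spaces \cite{MMO}, with equicontinuity in place of compactness.

\begin{proposition}\label{sufficient}
If $q$ satisfies \emph{(N)} and \emph{(C)}, then every $q^n$ is a quotient map and $\fqy$ is a topological group.
\end{proposition}
\begin{proof}
\textit{Step 1: The powers of $q$.} We show by induction that $Y^{[n]}=Y^n$. Assume this for $n$, and let $\phi:Y^{[n+1]}\ra\mathbb{R}$ be continuous. Take a tower $(V_\alpha)$ from Lemma \ref{equi} with $i=1$ and $j=n$. Given $(u,v)\in Y\times Y^n$, choose $\alpha$ with $v\in V_\alpha^n$. In the inequality
$$|\phi(u',v')-\phi(u,v)|\leq|\phi(u',v')-\phi(u,v')|+|\phi(u,v')-\phi(u,v)|,$$
the first term on the right is small for $u'$ near $u$, uniformly in $v'\in V_\alpha^n$. The second is small for $v'$ near $v$ in $Y^{[n]}=Y^n$. So $\phi$ is continuous on $Y^{n+1}$. As $Y^{[n+1]}$ is normal and $T_1$, its topology is determined by its continuous real functions. Hence $Y^{[n+1]}=Y^{n+1}$.

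Thus $Y$ is Hausdorff, all $Y^n$ are normal, and $\fqy=\fry$. Fix an open neighborhood $W$ of $e$ in $\fry$. Since $\fry$ is a quasitopological group, it suffices to find an open neighborhood $U$ of $e$ with $UU\subseteq W$.

\medskip
\textit{Step 2: A Urysohn function.} We construct a continuous $f:\fry\ra[0,1]$ with $f(e)=0$ and $f=1$ outside $W$. Suppose that $f$ has been defined on $F_{m-1}(Y)$, with these values, so that $fR$ is continuous on the words of length less than $m$. The unreduced words of length $m$ form a finite union of closed sets, one for each position of a cancellation. On each of them $fR$ is already defined, and it is continuous because it factors through that cancellation. It agrees with the constant $1$ wherever both are defined on the closed set $(Y\sqcup Y^{-1})^m\setminus R^{-1}(W)$. By the Tietze theorem, these functions have a common continuous extension $(Y\sqcup Y^{-1})^m\ra[0,1]$. Its values on reduced words define $f$ on $F_m(Y)\setminus F_{m-1}(Y)$. After all stages $fR$ is continuous, and so is $f$.

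\medskip
\textit{Step 3: A family of pseudometrics.} For each pair of nonempty sign patterns for words $u$ and $v$, apply Lemma \ref{equi} to the functions $(u,v)\mapsto fR(uv)$ and $(u,v)\mapsto fR(vu)$. By Lemma \ref{diagonal}, one tower $(V_\alpha)$ serves for all of these countably many functions. Let $K_\alpha\subseteq M(Y)$ be the set of words, including the empty word, whose letters lie in $V_\alpha$ and whose length is at most $\alpha$. The length restriction is vacuous for infinite $\alpha$. Then $(K_\alpha)$ is a tower in $M(Y)$.

Fewer than $\kappa$ sign patterns occur in $K_\alpha$, and $M(Y)$ is a $P_\kappa$-space. So the functions $u\mapsto fR(uv)$ and $u\mapsto fR(vu)$, for $v\in K_\alpha$, form an equicontinuous family on $M(Y)$. For $g,h\in F(Y)$ put
$$d_\alpha(g,h)=\sup_{k\in R(K_\alpha)}\max\{|f(gk)-f(hk)|,\ |f(kg)-f(kh)|\}.$$
Let $\epsilon_\alpha=2^{-\alpha-3}$ for finite $\alpha$ and $\epsilon_\alpha=0$ for infinite $\alpha<\kappa$. Then
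\begin{equation}\label{nbhd}
\{u'\in M(Y)\mid d_\alpha(R(u),R(u'))\leq\epsilon_\alpha\}\text{ is a neighborhood of }u
\end{equation}
for all $u$ and $\alpha$. For finite $\alpha$ this follows from equicontinuity. For infinite $\alpha$ the set is a countable intersection of neighborhoods, and $\kappa>\omega$.

\medskip
\textit{Step 4: The neighborhood $U$.} A \textit{chain} to $g$ consists of ordinals $\alpha_1<\dots<\alpha_m<\kappa$, where $m\geq 0$, and elements $e=g_0,g_1,\dots,g_m=g$ such that
$$g_l\in R(K_{\alpha_l})\quad\text{and}\quad d_{\alpha_l}(g_{l-1},g_l)\leq\epsilon_{\alpha_l}\qquad(1\leq l\leq m).$$
Let $U$ be the set of elements to which there is a chain. Then $e\in U$. If $R(u)\in U$, choose $\alpha$ above all the ordinals of a chain to $R(u)$ and with $u\in K_\alpha$. By (\ref{nbhd}), the chain extends by one step to $R(u')$ for all $u'$ near $u$. Thus $R^{-1}(U)$ is open, and so is $U$.

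Let $g,h\in U$. We may insert a new ordinal into a chain by repeating the preceding element, so there are chains $(g_l)$ to $g$ and $(h_l)$ to $h$ with the same ordinals. Since $h_l$ and $g_{l-1}$ lie in $R(K_{\alpha_l})$,
$$|f(g_lh_l)-f(g_{l-1}h_{l-1})|\leq|f(g_lh_l)-f(g_{l-1}h_l)|+|f(g_{l-1}h_l)-f(g_{l-1}h_{l-1})|\leq 2\epsilon_{\alpha_l}.$$
The ordinals $\alpha_l$ are distinct, so summing gives $f(gh)\leq\frac12$. Therefore $gh\in W$.
\end{proof}

\subsection{Necessity of the two conditions}\label{necessity}

We test the topology of $\fty$ on products of conjugates of elements close to $e$. Conjugates of this kind were used in \cite{FOT,AOP}. Here we insert constant letters between them to prevent cancellation.

Choose open sets $N_\xi\subseteq Y$, $\xi<\kappa$, and a point $p$ of their intersection which is not in its interior. The sets $E_\alpha=Y\setminus\bigcap_{\xi<\alpha}N_\xi$, $\alpha<\kappa$, are closed and increasing. They miss $p$, but $p$ lies in the closure of their union. Fix distinct points $a_1,a_2,\dots$ of the infinite space $Y$. For $y,z\in Y$ put
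$$c_i(y,z)=a_i\,y\,z\,p^{-1}y^{-1}a_i^{-1},$$
and for $y,z\in Y^n$ put
$$c(y,z)=c_1(y_1,z_1)\cdots c_n(y_n,z_n)\qquad\text{and}\qquad\hat{y}=y_1\cdots y_n.$$
In $c(y,z)$ the sign changes only at the pairs $z_ip^{-1}$ and $a_i^{-1}a_{i+1}$. So this word is reduced whenever no $z_i$ equals $p$.

For fixed $n$ and an open neighborhood $W$ of $e$ in $\fty$, let
$$V_\alpha(W)=\{y\in Y\mid\text{there is }z\in E_\alpha\text{ with }c_i(y,z)\in W\text{ for all }i\leq n\}.$$
These sets are open and increasing. They cover $Y$ because $c_i(y,p)=e$ and $p\in\overline{\bigcup_\alpha E_\alpha}$. So they form a tower, and
\begin{equation}\label{record}
\text{for each }y\in V_\alpha(W)^n\text{ there is }z\in E_\alpha^n\text{ such that }c(y,z)\text{ is a product of }n\text{ elements of }W.
\end{equation}

\begin{proposition}\label{necessary}
Suppose that each closed subset of $\fqy$ which misses $e$ and lies in some $F_m(Y)$ is disjoint from a neighborhood of $e$ in $\fty$. Then $q$ satisfies \emph{(N)} and \emph{(C)}.
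\end{proposition}
\begin{proof}
Let $A,B\subseteq Y^{[n]}$ be disjoint closed sets, and put $T=\{\hat{u}^2\hat{v}^{-2}\mid u\in A,\ v\in B\}\subseteq F_{4n}(Y)$. For $1\leq j\leq n$, let $A_j\subseteq M^q(Y)$ be the set of words
$$u_1\cdots u_n\,u_1\cdots u_j\,v_j^{-1}\cdots v_1^{-1}\,v_n^{-1}\cdots v_1^{-1}$$
with $u\in A$, $v\in B$ and $u_i=v_i$ for all $i>j$. Such a word displays all coordinates of $u$ and $v$, so $A_j$ is closed. We have $T=R(\bigcup_jA_j)$. The reduced form of $\hat{u}^2\hat{v}^{-2}$ lies in $A_j$, where $j$ is the last index with $u_j\neq v_j$. Hence $e\notin T$, and $T$ is closed by Lemma \ref{closed}.

Choose an open neighborhood $W$ of $e$ in $\fty$ with $W^{-1}W\cap T=\emptyset$. The open sets $\bigcup_{u\in A}W\hat{u}^2$ and $\bigcup_{v\in B}W\hat{v}^2$ are disjoint. Their preimages under $y\mapsto\hat{y}^2$ are disjoint neighborhoods of $A$ and $B$ which are open in the product topology of $Y^n$. This proves (N). Taking $B$ to be a point shows that $Y^{[n]}=Y^n$.

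Now let $(O_\alpha)$ be a tower in $Y^n$, and put
$$L=\bigcup_{\alpha<\kappa}(Y^n\setminus O_\alpha)\times E_\alpha^n.$$
Only the terms with $\alpha<\beta$ meet $O_\beta\times Y^n$. Since $Y^{2n}$ is a $P_\kappa$-space, $L$ is closed. The words $c(y,z)$ with $(y,z)\in L$ therefore form a closed set of reduced words of length $6n$. By Lemma \ref{closed}, $c(L)$ is closed in $\fqy$. So there is an open neighborhood $W$ of $e$ in $\fty$ such that no product of $n$ elements of $W$ lies in $c(L)$. If $y\in V_\alpha(W)^n$, then (\ref{record}) gives $z\in E_\alpha^n$ with $(y,z)\notin L$, and so $y\in O_\alpha$. This proves (C).
\end{proof}

We can now answer Questions 1 and 3 of \cite{Br}. Lemma \ref{reduction} uses nothing about the path relation except that it is an equivalence relation. Applied to equality, it reduces Question 1 to Hausdorff spaces, once we note that $id_Y$ may be replaced by the quotient map for the smallest closed equivalence relation on $Y$, to which Propositions \ref{sufficient} and \ref{necessary} apply. For Hausdorff spaces the answer is as follows.

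\begin{theorem}\label{quotientthm}
For a Hausdorff space $Y$, the following are equivalent:
\begin{enumerate}
\item $\fry$ is a topological group.
\item The multiplication map $M(Y)\ra\fty$ is a quotient map.
\item Every $\mathbf{i}_n$ is a quotient map onto the subspace $F_n(Y)$ of $\fty$.
\item $Y$ is discrete, or $Y$ satisfies \emph{(N)} and \emph{(C)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Both 1 and 2 say that $\fry=\fty$.

2 $\Rightarrow$ 3. If $T\subseteq F_n(Y)$ and $\mathbf{i}_n^{-1}(T)$ is closed, then $T$ is closed in $\fry=\fty$ by Lemma \ref{closed}.

3 $\Rightarrow$ 4. If $T\subseteq F_m(Y)$ is closed in $\fry$, then $\mathbf{i}_m^{-1}(T)$ is closed, so $T$ is closed in the subspace $F_m(Y)$ of $\fty$. If also $e\notin T$, some neighborhood of $e$ in $\fty$ misses $T$. So Proposition \ref{necessary} applies when $Y$ is not discrete.

4 $\Rightarrow$ 1. If $Y$ is discrete, so is $\fry$. Otherwise use Proposition \ref{sufficient}.
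\end{proof}

\subsection{The inductive limit topology}

We say that $\fty$ has the \textbf{inductive limit topology} if a set is closed whenever its intersection with each $F_n(Y)$ is closed in $F_n(Y)$. This hypothesis gives no information about a set of words of bounded length. We therefore lengthen our test words by taking powers, in the spirit of \cite{Tk,PY}. To see that the resulting sets are closed we pass to the Stone--\v{C}ech compactification, a method from \cite{HMT}. We keep the notation of section \ref{necessity}, with $q=id_Y$ and $\kappa=\omega$.

\begin{lemma}\label{separate}
Let $Y$ be a Tychonoff space which is not a $P$-space, and suppose $\fty$ has the inductive limit topology. For disjoint closed sets $A,B\subseteq Y^n$, there are a tower $(V_k)_{k<\omega}$ in $Y$ and open neighborhoods $W_k$ of $e$ in $\fty$ such that
$$\hat{u}\hat{v}^{-1}\notin W_k\quad\text{whenever }u\in A\cap V_k^n\text{ and }v\in B.$$
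\end{lemma}
\begin{proof}
For $k\geq 0$ define a continuous map $t_k:(\beta Y)^{3n}\ra F_M(\beta Y)$ by
$$t_k(u,v,z)=c(u,z)\,a_{n+1}(\hat{u}\hat{v}^{-1})^{k+1}a_{n+1}^{-1}.$$
Suppose no $z_i$ equals $p$. If $u=v$, the reduced form of $t_k(u,v,z)$ is $c(u,z)$. If $u\neq v$, write $\hat{u}=gsh$ and $\hat{v}=gs'h$, where $g,h,s,s'$ are positive words, and $s,s'$ are nonempty with different first letters and different last letters. Then $\hat{u}\hat{v}^{-1}=gs(s')^{-1}g^{-1}$, and the reduced form of $t_k(u,v,z)$ is
$$c(u,z)\,a_{n+1}\,g\left(s(s')^{-1}\right)^{k+1}g^{-1}a_{n+1}^{-1},$$
which has length greater than $k$. In both cases every coordinate of $u$, $v$ and $z$ occurs in the reduced form; the letters of $h$ occur in $c(u,z)$. Thus $t_k(u,v,z)\in F(Y)$ only if $u,v,z\in Y^n$.

Let bars denote closures in powers of $\beta Y$. Since $p\notin\overline{E_k}$, we conclude that
$$T_k:=t_k(A\times B\times E_k^n)=F(Y)\cap t_k\left(\overline{A}\times\overline{B}\times\overline{E_k}^{\,n}\right).$$
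The last image is a compact subset of the Hausdorff group $F_M(\beta Y)$, and the inclusion $\fty\ra F_M(\beta Y)$ is continuous. So $T_k$ is closed in $\fty$. Its elements have length greater than $k$. Hence $T=\bigcup_kT_k$ misses $e$ and meets each $F_m(Y)$ in a closed set. By hypothesis, $T$ is closed.

Choose an open neighborhood $W$ of $e$ such that no product of $n+1$ elements of $W$ lies in $T$. By (\ref{record}), the sets $V_k=V_k(W)$ and $W_k=\{g\mid a_{n+1}g^{k+1}a_{n+1}^{-1}\in W\}$ are as required.
\end{proof}

\begin{theorem}\label{limitthm}
For a Tychonoff space $Y$, the group $\fty$ has the inductive limit topology if and only if $Y$ is a $P$-space or satisfies \emph{(N)} and \emph{(C)}.
\end{theorem}
\begin{proof}
The case of a $P$-space is known \cite[Section 7.4]{AT}. There the $G_\delta$-sets of $\fty$ generate a group topology for which $Y\ra F(Y)$ is continuous, so countable unions of closed subsets of $\fty$ are closed. If $Y$ satisfies (N) and (C), then $M(Y)\ra\fty$ is quotient by Theorem \ref{quotientthm}. A set which meets each $F_n(Y)$ in a closed set has closed preimage in $M(Y)$, and so is closed.

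Conversely, suppose $\fty$ has the inductive limit topology and $Y$ is not a $P$-space. Let $A,B\subseteq Y^n$ be disjoint and closed, and take $V_k,W_k$ from Lemma \ref{separate}. Choose open neighborhoods $U_k$ of $e$ with $U_k^{-1}U_k\subseteq W_k$. The open sets $\bigcup_{u\in A\cap V_k^n}U_k\hat{u}$ and $\bigcup_{v\in B}U_k\hat{v}$ are disjoint. Taking preimages under $y\mapsto\hat{y}$, we cover $A$ by open sets $G_k$, $k<\omega$, whose closures miss $B$. By symmetry, $B$ is covered by open sets $H_k$ whose closures miss $A$. Then
$$\bigcup_k\Big(G_k\setminus\bigcup_{l\leq k}\overline{H_l}\Big)\quad\text{and}\quad\bigcup_k\Big(H_k\setminus\bigcup_{l\leq k}\overline{G_l}\Big)$$
are disjoint open neighborhoods of $A$ and $B$. This proves (N).

Let $(O_j)_{j<\omega}$ be a tower in $Y^n$. Apply Lemma \ref{separate} to the disjoint subsets
$$A=\bigcup_jE_j\times(Y^n\setminus O_j)\quad\text{and}\quad B=\{p\}\times Y^n$$
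of $Y^{n+1}$. The set $A$ is closed because the union is locally finite. Let $k$ be large enough that $p\in V_k$. Since $p\in\overline{\bigcup_jE_j}$, there are $j$ and $z\in E_j\cap V_k$ with $zp^{-1}\in W_k$. If there were a point $y\in V_k^n\setminus O_j$, then $u=(z,y)\in A\cap V_k^{n+1}$ and $v=(p,y)\in B$ would satisfy $\hat{u}\hat{v}^{-1}=zp^{-1}\in W_k$, contrary to the lemma. So $V_k^n\subseteq O_j$, and (C) follows from Remark \ref{reindex}.
\end{proof}

The next corollary extends to all Tychonoff spaces a classification obtained for metrizable spaces in \cite{AOP}.

\begin{corollary}
Let $Y$ be a non-discrete Tychonoff space. Then $\fty$ is a $k$-space (resp. sequential) if and only if $Y$ satisfies \emph{(C)} and every $Y^n$ is a normal $k$-space (resp. a normal sequential space).
\end{corollary}
\begin{proof}
If the conditions hold, $\fty$ is a quotient of $M(Y)$, and both properties pass to sums and Hausdorff quotients. Conversely, both properties pass to the closed subspaces $Y^n$. Either one makes $\fty$ a $k$-space, which has the inductive limit topology because each compact subset lies in some $F_n(Y)$. Compact subsets of a Hausdorff $P$-space are finite, so the non-discrete $k$-space $Y$ is not a $P$-space. Now apply Theorem \ref{limitthm}.
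\end{proof}

\subsection{Which suspensions give topological groups?}

\begin{theorem}\label{main}
Let $X$ be any space, let $\sim$ be the smallest closed equivalence relation on $X$ containing the path relation, and let $q:X\ra Y=X/\!\sim$ be the quotient map. The following are equivalent:
\begin{enumerate}
\item $\pitop$ is a topological group.
\item The canonical isomorphism $F_M(\piztop)\ra\pitop$ is a homeomorphism.
\item $Y$ is discrete, or $q$ satisfies \emph{(N)} and \emph{(C)}.
\end{enumerate}
When these hold, $\pitop$ is Hausdorff if and only if the path relation is closed in $X\times X$.
\end{theorem}
\begin{proof}
By Theorem \ref{computation}, $\pitop\cong\fotop$. This gives the equivalence of 1 and 2, as in \cite{Br}. By Lemma \ref{reduction}, statement 1 holds if and only if $\fqy$ is a topological group. If $Y$ is discrete, then all $Y^{[n]}$ and $\fqy$ are discrete. Suppose $Y$ is not discrete. Proposition \ref{sufficient} gives 3 $\Rightarrow$ 1. If $\fqy$ is a topological group, then it equals $\fty$, and Proposition \ref{necessary} gives 3. The last assertion follows from Lemma \ref{reduction}, since a $T_1$ topological group is Hausdorff.
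\end{proof}

For second countable spaces, and in particular for all subspaces of Euclidean space, the criterion takes a familiar form. Recall that a $k_\omega$-space is the inductive limit of an increasing sequence of compact subspaces.

\begin{corollary}\label{secondcountable}
If $X$ is second countable, then $\pitop$ is a topological group if and only if $Y=X/\!\sim$ is a Hausdorff $k_\omega$-space.
\end{corollary}
\begin{proof}
The space $Y$ is sequential, Lindel\"{o}f and $T_1$. If it is discrete, it is countable and both statements hold. Assume that it is not discrete. It then contains a countable set which is not closed, so $\kappa=\omega$.

Suppose $q$ satisfies (N) and (C), and let $\mathscr{B}$ be a countable base of $X$. Call $B\in\mathscr{B}$ \textit{large} if $\overline{q(B)}$ is not compact. In that case $\overline{q(B)}$ contains an infinite closed discrete set. By normality, some continuous $h:Y\ra[0,\infty)$ is unbounded on $q(B)$, and no member of the tower $(\{h<m\})_m$ contains $q(B)$. By Lemma \ref{diagonal}, there is one tower $(V_m)$ no member of which contains $q(B)$ for any large $B$. Since the open sets $q^{-1}(V_m)$ cover $X$, the members of $\mathscr{B}$ which are not large cover $X$. For these $B$, the countably many compact sets $\overline{q(B)}$ determine the quotient topology of $Y$. So $Y$ is a Hausdorff $k_\omega$-space.

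Conversely, suppose $Y$ is a Hausdorff $k_\omega$-space. Then $Y^n$ is a $k_\omega$-space with a countable network. Its compact subsets are metrizable, so it is sequential. Let $y_k\ra y$ in $Y$ with $y_k\neq y$ for all $k$. The set $S=\{y_k\mid k<\omega\}$ is not closed and has closure $S\cup\{y\}$. Hence some sequence in $q^{-1}(S)$ converges to a point of $q^{-1}(y)$. It follows that every convergent sequence in $Y$ has a subsequence which lifts, together with its limit, to $X$. Applying this one coordinate at a time gives the same property for $q^n$, which is therefore a quotient map. So $\fqy=\fry$, and this is a topological group by the theorem of \cite{MMO} that $M(Y)\ra\fty$ is quotient for Hausdorff $k_\omega$-spaces. Lemma \ref{reduction} completes the proof.
\end{proof}

The spaces in the next two examples are Hausdorff and totally path disconnected, so that $X=Y$ and $q$ is the identity.

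\begin{example}
Neither condition can be omitted. The space $\mathbb{Q}$ satisfies (N) and is not a $k_\omega$-space, so it fails (C). The sum of the ordinal spaces $\omega_1$ and $\omega_1+1$ has $\kappa=\omega$ and countably compact finite powers, so it satisfies (C). It fails (N) because $\omega_1\times(\omega_1+1)$ is not normal.
\end{example}

\begin{example}
Let $L$ be obtained from a discrete space of cardinality $\aleph_1$ by adding a point whose neighborhoods have countable complement. Its finite powers are Lindel\"{o}f. Let $X=L\times D$, where $D$ is an uncountable discrete space. Then $\kappa=\omega_1$, and (N) holds because $X^n$ is a sum of regular Lindel\"{o}f spaces.

If $|D|=\aleph_1$, write $D$ as an increasing union of countable sets $D_\alpha$, $\alpha<\omega_1$. Each $(L\times D_\alpha)^n$ is Lindel\"{o}f, so it lies in a member of any given tower. Thus (C) holds and $\pitop$ is a topological group. If $|D|=\aleph_2$, then (C) fails by Lemma \ref{extent} and $\pitop$ is not a topological group, although $F_M(X)$ has the inductive limit topology. So the exception for $P$-spaces in Theorem \ref{limitthm} is needed.
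\end{example}

\begin{remark}
An infinite pseudocompact Tychonoff space $Y$ has $\kappa=\omega$, and it is countably compact if it is normal. Every tower in $Y$ then has $Y$ as a member, so (C) says that all $Y^n$ are countably compact. Theorem \ref{limitthm} thus specializes to Tkachenko's criterion \cite{Tk} that all finite powers be normal and countably compact.
\end{remark}

\subsection{Conclusions}

Theorem \ref{main} decides, for every space $X$, which of Brazas's two alternatives holds for $\pitop$. Theorems \ref{quotientthm} and \ref{limitthm} show that, for Tychonoff spaces other than $P$-spaces, his conditions 3 and 4 are equivalent.

In higher dimensions we have computed the group, but we have only a sufficient condition for continuity of addition. If $X$ satisfies the conditions of Theorem \ref{main} and $d\geq 2$, then $\pidtop$ is the quotient of $F_M(\piztop)$ by its commutator subgroup, by Theorem \ref{computation}. This is the free abelian topological group on $\piztop$. The condition is not necessary. Let $X$ be the sum of a convergent sequence $S$, with its limit, and an uncountable discrete space. Then (C) fails by Lemma \ref{extent}, yet $\pidtop\cong A_R(X)$ is the product of the topological group $A_R(S)$ and a discrete group. Our proof of necessity relies on conjugation, so the following question remains.

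\medskip
\noindent\textbf{Question:} Let $d\geq 2$. Is there a comparable condition on the finite powers of $X$ which characterizes continuity of addition in $\pidtop$?

\end{document}
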